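\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=magenta]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\FEP}{\textsc{fep}}
\newcommand{\SSEP}{\textsc{ssep}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seg}[2]{\llbracket #1,#2\rrbracket}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Worst configuration and cutoff profile for the transience time of the SSEP with traps and of the FEP}
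\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erignoux and Massouli\'e proved that the transience time of the SSEP with traps on a ring of $K$ sites has a cutoff at $\frac1{\pi^2}K^2\log K$, with a window $\mathcal O(K^2\log\log K)$. They conjectured that the worst initial configuration has a single deep trap, and that the window is of order $K^2$. We show that for each $\eps\in(0,1)$ and all $K$ large enough, the $\eps$-transience time is \emph{exactly} that of the single-trap configuration. This gives the optimal window and the cutoff profile, which is a Gumbel law. For every $K$ and at every time, we also show that the single trap maximises the expected number of particles that remain to be trapped.

It follows that a block of $\lfloor N/2\rfloor$ particles is the worst configuration, in the same sense, for the Facilitated Exclusion Process (FEP) on a ring of $N$ sites. Finally, we determine the mixing time of the SSEP with traps up to $\mathcal O(K^2)$ for every number of excess particles. For both models this proves cutoff in the intermediate regime, where only pre-cutoff was known.
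\end{abstract}

\section*{Introduction}

In the Facilitated Exclusion Process (FEP), a particle may jump to an empty neighbouring site only when it is pushed by a particle on its other side. On a ring, the process eventually freezes or enters an ergodic component, according to whether its density is below or above $1/2$. The time this takes is called the \emph{transience time}. It was estimated for product initial states in \cite{BESS,BES}, more sharply for subcritical random initial states in \cite{BEKL}, and for a class of deterministic initial states in \cite{AC}.

\medskip

To handle arbitrary initial states, Erignoux and Massouli\'e \cite{EM} mapped the FEP to the \emph{SSEP with traps} (SWT), an exclusion process in which some sites absorb a prescribed number of particles. Their main theorem places the worst-case transience time of the SWT on $K$ sites within $\mathcal O(K^2\log\log K)$ of $\frac1{\pi^2}K^2\log K$. The factor $\log\log K$ comes from a union bound over the position of the last surviving trap, which is random. On the basis of simulations, they conjectured \cite[Remark 1]{EM} that the slowest configuration has one trap and a particle on every other site, so that the true window is $K^2$. Massouli\'e \cite{M} then proved cutoff for the mixing time of the FEP in several regimes. She left open the window, the profile, and cutoff in the regime where the transient and ergodic phases have comparable durations. We are not aware of later progress on these questions.

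\medskip

We prove the conjecture on large rings, as an exact equality between transience times, and we compute the profile. The starting observation is that the probability for a random walk started at $x$ to avoid $z$ up to time $t$ is a \emph{distance} between $x$ and $z$. The cost of an optimal matching between particles and traps, measured with this distance, is a supermartingale. This gives the window $K^2$ without locating the last trap. It also shows that a configuration can only compete with the single trap if nearly all of its trap depth is concentrated near one point. For such configurations, we compare two effects. Having two traps at distance $d$ helps the particles survive, because either trap may turn out to be the last one. It also harms them, because it shortens the segment in which they live. Both effects are of relative order $d/K$, but only the second accumulates over time.

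\medskip

Several tools are borrowed. We use the labelled construction and the mappings of \cite{EM}, and the height function of \cite{AC}. Our Lemma \ref{lem:coupling} is a variant of the classical coupling used in \cite[Appendix B]{EM}, and the height barriers of Section \ref{sec:locate} are akin to the cut points of \cite{BEKL}. The single-trap process is a SSEP with empty reservoirs, whose cutoff was studied through negative dependence in \cite{Salez,Tran}. Deriving Poisson and Gumbel limits from the strong Rayleigh property \cite{BBL} is an idea of Liggett \cite{Liggett}, see also \cite{CS}.

\medskip

Sections \ref{sec:swt} and \ref{sec:fep} contain our results on the SWT and on the FEP. Section \ref{sec:mean} introduces the matching supermartingale, and Section \ref{sec:worst} identifies the worst configuration. The mixing time is treated in Section \ref{sec:mix}, and the results are transferred to the FEP in Section \ref{sec:prooffep}. Standard random walk estimates are gathered in Appendix \ref{app}.

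\subsection*{Notation and conventions}
\begin{itemize}
\item We write $\T_K=\Z/K\Z$ with $K\ge2$, $|k|$ for the distance from $k\in\T_K$ to $0$, and $\seg ab=\{a,\dots,b\}$. Random walks jump to each neighbour at rate $1$.
\item The letters $c,C$ denote positive constants that may change from line to line. They are universal unless a dependence is indicated.
\item We set $\lambda_K=2(1-\cos\frac\pi K)$, shortened to $\lambda$. Thus $4\le\lambda K^2\le\pi^2$ and $\lambda^{-1}=K^2/\pi^2+\mathcal O(1)$.
\item We denote by $u_t(k)=u^K_t(k)$ the probability that a random walk on $\T_K$ started at $k$ does not visit $0$ during $[0,t]$, and we set $m_K(t)=\sum_{k\in\T_K}u_t(k)$.
\end{itemize}

\section{The SSEP with traps: model and results}\label{sec:swt}

\subsection{Definition}

A configuration is an element $\xi$ of $\Gamma_K=\{1,0,-1,-2,\dots\}^{\T_K}$. Site $k$ holds a particle if $\xi_k=1$, and is a \emph{trap} of depth $-\xi_k$ if $\xi_k<0$. Whenever $\xi_k=1$ and $k'$ is a neighbour of $k$ with $\xi_{k'}\le0$, the pair $(\xi_k,\xi_{k'})$ is replaced at rate $1$ by $(0,\xi_{k'}+1)$. A particle that enters a trap therefore dies, and fills one unit of its depth.

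Let $\xi^\pm_k=\max(\pm\xi_k,0)$, so that $|\xi^+|=\sum_k\xi^+_k$ is the number of particles and $|\xi^-|=\sum_k\xi_k^-$ is the total depth. The \emph{excess} $S(\xi)=|\xi^+|-|\xi^-|$ is conserved. We call $\xi$ \emph{critical} if $S(\xi)=0$, and \emph{transient} if it has both a particle and a trap. The process is attractive \cite[Section 1.4]{EM}: if $\xi\le\xi'$, the two processes can be coupled so that $\xi(t)\le\xi'(t)$ for all $t$.

\subsection{Transience time}

Let $p_\xi(t)$ be the probability, starting from $\xi$, that $\xi(t)$ is transient, and set
\[
p_K(t)=\sup_{\xi\in\Gamma_K}p_\xi(t),\qquad\theta_K(\eps)=\inf\{t\ge0:p_K(t)\le\eps\},\qquad t_K^\star=\frac{K^2\log K}{\pi^2}.
\]
The \emph{single-trap configuration} $\xi^\star$ is given by $\xi^\star_0=-(K-1)$ and $\xi^\star_k=1$ for $k\ne0$. We write $p^\star_K=p_{\xi^\star}$. Our first result holds for all sizes and all times.

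\begin{theorem}[Comparison in mean and diffusive window]\label{thm:mean}
For all $K\ge2$, $t\ge0$ and $\xi\in\Gamma_K$,
\begin{equation}\label{eq:mean}
\bE_\xi\big[\,|\xi^+(t)|\wedge|\xi^-(t)|\,\big]\le m_K(t),
\end{equation}
with equality for $\xi=\xi^\star$. Moreover $1-e^{-m_K(t)}\le p_K^\star(t)\le p_K(t)\le m_K(t)$, and for all $\eps\in(0,1)$,
\begin{equation}\label{eq:window}
\frac1\lambda\log\frac{K}{2\log\frac1{1-\eps}}\le\theta_K(\eps)\le\frac1\lambda\log\frac K\eps.
\end{equation}
\end{theorem}

In particular $\theta_K(\eps)=t_K^\star+\mathcal O_\eps(K^2)$. The main result of this article is the following.

\begin{theorem}[The single trap is the worst configuration]\label{thm:worst}
For every $\eps_0\in(0,1)$ there exists $K_0$ such that, for all $K\ge K_0$ and all $t$ with $p_K^\star(t)\le\eps_0$,
\[
p_K(t)=p_K^\star(t),
\]
and $p_\xi(t)<p^\star_K(t)$ for every critical $\xi$ that is not a translate of $\xi^\star$. The same conclusions hold for every $K\ge2$ when $t\ge3\lambda^{-1}\log K$.
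\end{theorem}

Thus, for $K\ge K_0$ and simultaneously for all $\eps\le\eps_0$, $\theta_K(\eps)$ is the $\eps$-transience time of $\xi^\star$.

\begin{corollary}[Cutoff profile]\label{cor:profile}
For all $v\in\R$,
\[
\lim_{K\to\infty}p_K(t_K^\star+vK^2)=1-\exp\Big(-\frac8{\pi^2}e^{-\pi^2v}\Big).
\]
Equivalently, for all $\eps\in(0,1)$,
\[
\theta_K(\eps)=\frac{K^2}{\pi^2}\Big(\log K+\log\frac8{\pi^2}-\log\log\frac1{1-\eps}+o(1)\Big).
\]
\end{corollary}

\begin{remark}[What remains open]
The strongest reading of \cite[Remark 1]{EM} is that $p_K(t)=p_K^\star(t)$ for \emph{all} $K$ and $t$. We do not prove this. Theorem \ref{thm:worst} leaves out small rings at times $t<3\lambda^{-1}\log K$, and large rings before the cutoff window, where both probabilities tend to $1$. In these ranges we only have Theorem \ref{thm:mean}.
\end{remark}

\subsection{Mixing time}

For $s\in\seg0K$, let $\theta_{K,s}(\eps)$ be defined as $\theta_K(\eps)$, with the supremum restricted to $S(\xi)=s$. The invariant law with excess $s$ is the uniform law $\pi_{K,s}$ on the elements of $\{0,1\}^{\T_K}$ with $s$ particles. Let $\tau_{K,s}(\eps)$ be the first time at which the law of $\xi(t)$ is within total variation distance $\eps$ of $\pi_{K,s}$ for every initial configuration with excess $s$.

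\begin{theorem}[Mixing time for every excess]\label{thm:mix}
For all $\eps\in(0,1)$, uniformly in $K\ge2$ and $s\in\seg0K$,
\begin{align}
\theta_{K,s}(\eps)&=\frac{K^2}{\pi^2}\log\frac K{s+1}+\mathcal O_\eps(K^2),\label{eq:thetas}\\
\tau_{K,s}(\eps)&=\frac{K^2}{\pi^2}\log\frac K{s+1}+\frac{K^2}{8\pi^2}\log\big(1+\min(s,K-s)\big)+\mathcal O_\eps(K^2).\label{eq:taus}
\end{align}
\end{theorem}

There is therefore cutoff whenever $K-s\to\infty$. This includes the case $s=K^\alpha$, $0<\alpha<1$, which is left undecided in \cite[Table 1]{EM}. Maximising over $s$ also removes the factor $\log\log K$ from \cite[Theorem 1.3]{EM}.

\section{The facilitated exclusion process: model and results}\label{sec:fep}

The FEP takes its values in $\{0,1\}^{\T_N}$, and performs each of the local moves $110\to101$ and $011\to101$ at rate $1$. A configuration is transient if it contains both patterns $11$ and $00$. We define $p_\eta(t)$, $p_N^\FEP(t)$ and $\theta_N^\FEP(\eps)$ as for the SWT, the supremum being taken over all configurations, with any number of particles. Let $\eta^\star$ consist of $\lfloor N/2\rfloor$ consecutive particles.

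\begin{theorem}[The block is the worst configuration]\label{thm:fep}
Let $\eps_0\in(0,1)$. For $N$ large enough and all $t$ with $p_{\eta^\star}(t)\le\eps_0$, we have $p_N^\FEP(t)=p_{\eta^\star}(t)=p^\star_{\lfloor N/2\rfloor}(t)$. In particular, for all $\eps\in(0,1)$,
\[
\theta_N^\FEP(\eps)=\frac{N^2}{4\pi^2}\Big(\log N+\log\frac4{\pi^2}-\log\log\frac1{1-\eps}+o(1)\Big).
\]
\end{theorem}

With $K>N/2$ particles, the invariant law is uniform on the configurations that avoid the pattern $00$. Let $\tau^\FEP_{N,K}(\eps)$ be the corresponding worst-case mixing time.

\begin{theorem}[Mixing time of the FEP]\label{thm:fepmix}
Let $a_N=\sqrt{\log\log N}$, and let $K=K(N)$ satisfy $N/2+a_N<K<N-a_N$. Then for all $\eps\in(0,1)$,
\[
\tau_{N,K}^\FEP(\eps)=\frac{K^2}{\pi^2}\log\frac K{2K-N}+\frac{K^2}{8\pi^2}\log\min(2K-N,N-K)+\mathcal O_\eps(K^2).
\]
\end{theorem}

When $2K-N=N^{\alpha+o(1)}$ with $0<\alpha<1$, this gives cutoff at time $\frac{8-7\alpha}{32\pi^2}N^2\log N$. In this regime \cite[Theorem 2.2]{M} gives pre-cutoff, and we show that its upper bound is the correct value.

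\section{Proof of Theorem \ref{thm:mean}}\label{sec:mean}

\subsection{Labelled construction}

Attach a Poisson clock of rate $1$ to each edge, and exchange the contents of its endpoints when it rings. The content initially at $x$ then performs a random walk $Y_x$, which we call a \emph{path}. Letting the particle initially at $x$ follow $Y_x$ until it steps on a site that is still a trap produces the SWT \cite[Section 3.1]{EM}. We write $A_t=\{k:\xi_k(t)=1\}$ and $A=A_0$. A particle alive at time $t$ has avoided every site that is a trap at time $t$.

For $z\in\T_K$, define
\[
R^z_t=\{x:Y_x\text{ avoids }z\text{ during }[0,t]\},\qquad\sigma^z_t=\{Y_x(t):x\in R_t^z\}.
\]
The process $\sigma^z$ is a SSEP absorbed at $z$, started from the full configuration. By reversing time, $R_t^z$ and $\sigma_t^z$ have the same law. For $B\subset\T_K$, set
\[
G_t(B,z)=\bP(R_t^z\cap B\ne\emptyset),\qquad U_t(B,z)=\bE|R^z_t\cap B|=\sum_{x\in B}u_t(x-z).
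\]
Starting from $\xi^\star$ we have $A_t=\sigma^0_t$. Hence $p_K^\star(t)=G_t(\T_K,z)$ for any $z$, and \eqref{eq:mean} is an equality for $\xi^\star$.

We use the following known facts. A symmetric exclusion process on a finite weighted graph, started from a deterministic state, has a strongly Rayleigh law at all times, and is in particular negatively associated \cite[Theorem 5.2]{BBL}. Under such a law, the number of particles in a given set is distributed as a sum of independent Bernoulli variables \cite[Proposition 2.1]{Liggett}. Absorption through an edge is obtained by replacing the edge with $n$ edges of rate $1/n$ leading to new empty sites, and letting $n\to\infty$. Both properties pass to this limit, which gives:
\begin{enumerate}[({N}1)]
\item The sets $\sigma_t^z$ and $R_t^z$ are negatively associated.
\item Each of the following is distributed as a sum of at most $K$ independent Bernoulli variables: the variable $|R_t^z\cap B|$; the number of paths started outside a set $V$ whose first entrance into $V$ occurs by time $t$ and through a prescribed set of edges.
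\end{enumerate}
A variable $X$ as in (N2) satisfies $\Var X\le\bE X$, $\bE[X(X-1)]\le(\bE X)^2$, and Hoeffding's inequality $\bP(|X-\bE X|\ge\delta K)\le2e^{-2\delta^2K}$.

\subsection{Estimates for a unique trap}

\begin{lemma}\label{lem:coupling}
For $B\subset\T_K$ and $x,x'\notin B$, we have $|G_t(B\cup\{x\},z)-G_t(B\cup\{x'\},z)|\le u_t(x-x')$. Consequently,
\begin{align}
u_t(x+y)&\le u_t(x)+u_t(y)&&\text{for all }x,y\in\T_K,\label{eq:triangle}\\
|G_t(B,z)-G_t(B,z')|&\le|B|\,|z-z'|\,u_t(1)&&\text{for all }B\subset\T_K,\ z,z'\in\T_K.\label{eq:lip}
\end{align}
\end{lemma}

\begin{proof}
Run two exclusion processes absorbed at $z$, started from $B\cup\{x\}$ and $B\cup\{x'\}$. They differ through one particle each, at positions $X$ and $X'$, where by convention an absorbed particle stays at $z$. Use the same clocks for both processes, with one exception: when $X$ and $X'$ are neighbours and distinct from $z$, use independent clocks on the edge joining them. A ring of either of these two clocks makes the processes equal.

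Until it hits $0$, the difference $X-X'$ jumps to each neighbour at rate $2$ if neither particle is absorbed, and at rate $1$ otherwise. It is thus a random walk run at speed at least $1$. The processes therefore differ at time $t$ with probability at most $u_t(x-x')$, which proves the first claim.

Taking $B=\emptyset$ gives \eqref{eq:triangle}. Next, $G_t(B,z+1)=G_t(B-1,z)$. If $B\ne\T_K$, the set $B-1$ is obtained from $B$ by moving $|B|$ points, one at a time, to a vacant neighbouring site. This gives \eqref{eq:lip} for $z'=z+1$, and the general case follows by summation.
\end{proof}

\begin{lemma}\label{lem:poisson}
For $B\subset B'\subset\T_K$,
\begin{gather}
G_t(B,z)\le G_t(B',z)-\big(1-G_t(B',z)\big)\,U_t(B'\setminus B,z),\label{eq:gain}\\
0\le G_t(B,z)-\big(1-e^{-U_t(B,z)}\big)\le\kappa(t):=C(1+\lambda t)Ke^{-2\lambda t}.\label{eq:poisson}
\end{gather}
\end{lemma}

\begin{proof}
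By (N1), $1-G_t(B',z)\le(1-G_t(B,z))e^{-U_t(B'\setminus B,z)}$. This implies \eqref{eq:gain} and the lower bound in \eqref{eq:poisson}.

For the upper bound take $z=0$, and let $(q_i)$ be the Bernoulli parameters of $X=|R_t^0\cap B|$. Then $e^{-\sum q_i}-\prod(1-q_i)\le\sum q_i^2=\bE X-\Var X$. Expanding the variance and using (N1), we see that $\bE X-\Var X$ increases with $B$. It is therefore enough to bound $m_K(t)-\Var|\sigma_t^0|$.

Set $g_r(k)=(u_r(k+1)-u_r(k))^2$. The martingale $r\mapsto\sum_{k\in\sigma_r^0}u_{t-r}(k)$ ends at $|\sigma_t^0|$. Since $\bP(k\in\sigma^0_r)=u_r(k)$, its bracket gives
\[
\Var|\sigma_t^0|=\int_0^t\sum_kg_{t-r}(k)\Big(u_r(k)+u_r(k+1)-2\bP(k,k+1\in\sigma_r^0)\Big)dr.
\]
The same computation for a single walk, summed over its starting point, shows that without the last term the right-hand side equals $\sum_ku_t(k)(1-u_t(k))$. By (N1) and \eqref{A1}, $\bP(k,k+1\in\sigma^0_r)\le Ce^{-2\lambda r}$. Moreover $\sum_ku_r(k)^2=m_K(2r)$ and $\sum_kg_r(k)=-m_K'(2r)$. Hence
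\[
m_K(t)-\Var|\sigma^0_t|\le m_K(2t)-Ce^{-2\lambda t}\int_0^te^{2\lambda r}m_K'(2r)\,dr.
\]
An integration by parts and the bound $m_K(r)\le Ke^{-\lambda r}$ conclude the proof.
\end{proof}

\subsection{The matching supermartingale}

We view a trap of depth $j$ as $j$ \emph{slots} located at the same site. For a critical configuration with particles $x_1,\dots,x_n$ and slots $z_1,\dots,z_n$, define
\[
W_t(\xi)=\min_{\varphi\in\mathfrak S_n}\sum_{i=1}^nu_t(x_i-z_{\varphi(i)}).
\]
Note that $W_0(\xi)=n$. Bounding the minimum by the average over $\varphi$, we get for $n\ge1$
\begin{equation}\label{eq:average}
W_t(\xi)\le\frac1n\sum_{j=1}^nU_t(A,z_j)\le m_K(t).
\end{equation}

\begin{proposition}\label{prop:super}
If $\xi$ is critical and $0\le r\le t$, then $\bE_\xi[W_{t-r}(\xi(r))]\le W_t(\xi)$. In particular, $p_\xi(t)\le\bE_\xi|A_t|\le W_t(\xi)$.
\end{proposition}

\begin{proof}
We maintain a matching between the live particles and the unfilled slots, starting from one that achieves $W_t(\xi)$. Let $V_r$ be the sum of $u_{t-r}(Y_x(r)-z)$ over the pairs $(x,z)$ matched at time $r$. The function $u$ solves the heat equation away from $0$. Hence each term of $V$ evolves as a martingale for as long as its pair is kept, including the jump that takes a particle onto a trap.

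Suppose that a particle matched with a slot at $z$ has just jumped onto a trap at $y$. If $y=z$, remove the pair, whose contribution is zero. Otherwise pick a slot at $y$, and let $w$ be the position of the particle matched with it. Remove this slot and the dead particle, and match the particle at $w$ with the slot at $z$. This replaces $u_{t-r}(w-y)+u_{t-r}(y-z)$ by $u_{t-r}(w-z)$, which is no larger by \eqref{eq:triangle}. Thus $V$ is a supermartingale, and $W_{t-r}(\xi(r))\le V_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
For critical $\xi$, \eqref{eq:mean} follows from Proposition \ref{prop:super} and \eqref{eq:average}. If $S(\xi)>0$, remove particles to obtain a critical $\zeta\le\xi$. By attractiveness, $|\xi^-(t)|\le|\zeta^-(t)|$. If $S(\xi)<0$, reduce the depths to obtain a critical $\zeta\ge\xi$, so that $|\xi^+(t)|\le|\zeta^+(t)|$. This proves \eqref{eq:mean}. It also shows, as in \cite[Lemma 4.4]{EM}, that $p_K(t)$ is a maximum over critical configurations.

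Markov's inequality gives $p_K\le m_K$, and \eqref{eq:poisson} gives $p_K^\star\ge1-e^{-m_K}$. Finally, \eqref{eq:window} follows from \eqref{A3}.
\end{proof}

\section{Proof of Theorem \ref{thm:worst}}\label{sec:worst}

As we have just seen, it suffices to prove the strict inequality for a critical $\xi$ that is not a translate of $\xi^\star$. For such a $\xi$ and any $z$, some site other than $z$ is unoccupied. By \eqref{A1} and \eqref{A3},
\begin{equation}\label{eq:missing}
U_t(\T_K\setminus A,z)\ge\frac2Ke^{-\lambda t}\ge\frac{2m_K(t)}{K^2}.
\end{equation}
Together with \eqref{eq:average} and Proposition \ref{prop:super}, this gives $p_\xi(t)\le m_K(t)-2e^{-\lambda t}/K$. On the other hand, $p_K^\star(t)\ge m_K(t)-\frac12K^2e^{-2\lambda t}$. The theorem follows for $t\ge3\lambda^{-1}\log K$.

The rest of the section deals with large $K$. Set $M=\log\frac1{1-\eps_0}$. If $p_K^\star(t)\le\eps_0$ then $m_K(t)\le M$, so that $e^{-\lambda t}\le2M/K$ by \eqref{A3}. In particular, $t/K^2\to\infty$ uniformly over the times we consider.

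\subsection{The cost of not knowing the last trap}

\begin{lemma}\label{lem:switch}
Let $\xi$ be critical, and suppose that its traps and the site $z$ lie in an arc with $D$ edges. Then for all $t\ge K^2$,
\[
p_\xi(t)\le G_t(A,z)+C\,\frac DK\,|A|\,e^{-\lambda t}.
\]
\end{lemma}

The point of the lemma is that the error term contains no factor growing with $t/K^2$.

\begin{proof}
If $D>K/2$, use $p_\xi(t)\le W_t(\xi)\le C|A|e^{-\lambda t}$. Assume then that the arc is $\seg0D$ with $D\le K/2$, and that $A\neq\emptyset$. Let $Z_r$ be the leftmost trap at time $r$, kept constant once all traps are filled. This process is non-decreasing. For $k\in\seg0{D-1}$, let $E_k(r)$ be the event that at time $r$ both $\seg0k$ and $\seg{k+1}D$ contain a trap, and set
\[
\Lambda_k=\sup_{r\ge0}e^{\lambda r}|A_r|\un_{E_k(r)}.
\]

\paragraph{Following the leftmost trap.}
Let $t'=t-K^2$. While $Z_r$ is constant, $A_r$ evolves as a SSEP absorbed at $Z_r$ from which additional particles are deleted. Since $G$ is increasing in its first argument, $G_{t-r}(A_r,Z_r)$ is a supermartingale once the increments due to the changes of $Z$ have been subtracted. The process $Z$ passes over each edge $(k,k+1)$ at most once, and $E_k$ holds just before it does. By \eqref{eq:lip} and \eqref{A2}, such a passage at a time $r\le t'$ contributes at most $C|A_r|e^{-\lambda(t-r)}/K\le Ce^{-\lambda t}\Lambda_k/K$. Therefore
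\[
\bE\,G_{K^2}(A_{t'},Z_{t'})\le G_t(A,Z_0)+\frac CKe^{-\lambda t}\sum_k\bE\Lambda_k.
\]
Suppose that $\xi(t)$ is transient. Then some particle of $A_{t'}$ avoids, during $[t',t]$, a site that is a trap at time $t'$. During this interval, its path either avoids $Z_{t'}$, or visits $k$ and not $k+1$ for some $k$ such that $E_k(t')$ holds. By \eqref{A5} and the Markov property,
\[
p_\xi(t)\le\bE\,G_{K^2}(A_{t'},Z_{t'})+\frac CK\sum_k\bE\big[|A_{t'}|\un_{E_k(t')}\big]\le G_t(A,Z_0)+\frac CKe^{-\lambda t}\sum_k\bE\Lambda_k.
\]
By \eqref{eq:lip} and \eqref{A2}, replacing $Z_0$ with $z$ costs at most $C|A|De^{-\lambda t}/K$. It remains to show that $\bE\Lambda_k\le C|A|$.

\paragraph{Bound on $\Lambda_k$.}
Let $a_r=|R_r^k\cap A|$, and let $b_r$ be the number of paths started in $A$ that stay in $\seg1{D-1}$ during $[0,r]$. On $E_k(r)$, a live particle has either remained between two traps of the arc or avoided $k$. Moreover $|A_r|\ge2$ by criticality. Hence
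\[
|A_r|\un_{E_k(r)}\le a_r\un_{\{a_r\ge2\}}+2b_r.
\]
The right-hand side is non-increasing in $r$. Up to a factor $e^{\pi^2}$, we may thus restrict the supremum to the times $r_j=jK^2$, $j\ge0$.

If $D\le1$ then $b_r=0$. Otherwise $\lambda_D\ge2\lambda$, so \eqref{A1} gives $\bE b_r\le C|A|e^{-2\lambda r}$, and $\sum_je^{\lambda r_j}\bE b_{r_j}\le C|A|$.

For the first term, \eqref{A1} gives $\bE a_{r_j}\le\mu_j:=C|A|e^{-\lambda r_j}$. We have
\[
\bE\sup_j\frac{a_{r_j}\un_{\{a_{r_j}\ge2\}}}{\mu_j}\le2+\sum_j\frac1{\mu_j}\bE\big[a_{r_j}\un_{\{a_{r_j}\ge2\vee2\mu_j\}}\big].
\]
By (N2), the last expectation is at most $\bE[a_{r_j}(a_{r_j}-1)]\le\mu_j^2$. It is also at most $2\Var(a_{r_j})/\mu_j\le2$, because $a\le2(a-\bE a)^2/\mu_j$ whenever $a\ge2\mu_j\ge2\bE a$. The sum is thus at most $2\sum_j\min(\mu_j,\mu_j^{-1})$. This is bounded by a universal constant, since $\mu_{j+1}\le e^{-4}\mu_j$.
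\end{proof}

\subsection{Reduction to concentrated traps}

\begin{proposition}\label{prop:far}
As $K\to\infty$, uniformly over critical $\xi$ and over $t$ such that $m_K(t)\le M$,
\[
p_\xi(t)\le1-e^{-W_t(\xi)}+o(m_K(t)).
\]
\end{proposition}

\begin{proof}
Fix $L\ge1$ and $\delta\in(0,\frac12)$, and let $t_0=LK^2$ and $r=t-t_0$. For $K$ large, $r\ge K^2$. Let $D$ be the smallest number of edges of an arc containing all the traps of $\xi(t_0)$, and let $Z$ be one of these traps. If there is none, set $D=Z=0$. By \eqref{eq:triangle} and \eqref{A2},
\[
U_r(A_{t_0},Z)\le W_r(\xi(t_0))+C\frac DK|A_{t_0}|e^{-\lambda r}.
\]
Apply Lemma \ref{lem:switch} and \eqref{eq:poisson} at time $t_0$, and then Jensen's inequality and Proposition \ref{prop:super}. This yields
\[
p_\xi(t)\le1-e^{-W_t(\xi)}+\kappa(r)+Ce^{-\lambda r}\,\bE\Big[\frac DK|A_{t_0}|\Big].
\]
For fixed $L$, $\kappa(r)=o(m_K(t))$. The event $\{D\le\delta K\}$ contributes at most $\delta Ke^{-\lambda t_0}$ to the expectation.

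If $D>\delta K$, consecutive traps are less than $(1-\delta)K$ apart. The path of a live particle, lifted to $\Z$, has then stayed inside one of $C/\delta$ fixed intervals of length $K'=\lceil(1-\delta/2)K\rceil$. For $K$ large, $\lambda_{K'}\ge(1+\delta)\lambda$. By \eqref{A1}, the event $\{D>\delta K\}$ contributes at most $C\delta^{-1}Ke^{-(1+\delta)\lambda t_0}$.

The last term above is therefore at most $C(\delta+\delta^{-1}e^{-4\delta L})m_K(t)$. We conclude by letting $K\to\infty$, then $L\to\infty$, and then $\delta\to0$.
\end{proof}

\begin{corollary}\label{cor:shape}
Consider a sequence $(K,\xi,t)$ with $K\to\infty$, $\xi$ critical, $m_K(t)\le M$ and $p_\xi(t)\ge p_K^\star(t)$. Along a subsequence, and after rotating the configurations,
\begin{equation}\label{eq:shape}
|A|=K-o(K)\qquad\text{and}\qquad\sum_{|k|>\delta K}\xi_k^-=o(K)\quad\text{for every }\delta>0.
\end{equation}
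\end{corollary}

\begin{proof}
Write $m=m_K(t)$ and $W=W_t(\xi)\le m$. Since $p^\star_K(t)\ge1-e^{-m}$, Proposition \ref{prop:far} gives $e^{-M}(m-W)\le e^{-W}-e^{-m}\le o(m)$. Hence $W/m\to1$.

Along a subsequence, the measures $\frac1K\sum_i\delta_{x_i/K}$ and $\frac1K\sum_j\delta_{z_j/K}$ of the particles and slots converge weakly on $\R/\Z$ to measures $\nu$ and $\mu$. These have the same mass, and $\nu$ is dominated by the Lebesgue measure. Consider the distance $\varrho(a,b)=|\sin\pi(a-b)|$. By \eqref{A4} and the weak continuity of the Wasserstein distance, the optimal cost of transporting $\nu$ to $\mu$ for $\varrho$ is $2/\pi=\int_0^1\varrho(a,0)\,da$.

The product coupling costs at most $2/\pi$, with equality only if $\nu$ is the Lebesgue measure. So $\nu$ is the Lebesgue measure and $\nu\otimes\mu$ is optimal. The support of an optimal coupling is cyclically monotone \cite[Theorem 5.10]{Villani}. If $a$ and $b$ belong to the support of $\mu$, it follows that $\varrho(a,b)+\varrho(b,a)\le\varrho(a,a)+\varrho(b,b)=0$. Thus $\mu$ is a Dirac mass.
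\end{proof}

\subsection{Locating the surviving traps}\label{sec:locate}

The next lemma states that, under \eqref{eq:shape}, the spread of the traps at one time is controlled by two \emph{deterministic} traps that were present a little earlier.

\begin{lemma}\label{lem:locate}
Consider a sequence of critical configurations satisfying \eqref{eq:shape}. Fix $L\ge1$ and $\delta_0>0$, and set $t_0=LK^2$ and $t_1=(L+1)K^2$. For $K$ large, there exist deterministic sites $y,z$, possibly equal, with $d:=|y-z|\le\delta_0K$, and an event $\mathcal G$ determined by the clocks up to time $t_1$, such that $\bP(\mathcal G^c)\le e^{-c_{L,\delta_0}K}$ and, on $\mathcal G$:
\begin{enumerate}[i)]
\item $y$ is a trap at time $t_0$, and $z$ is a trap at time $t_1$;
\item every trap at time $t_1$ is within distance $d$ of $z$;
\item $|\sigma^z_{t_1}|\le2Ke^{-\lambda t_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
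By \eqref{A6}, the limits $\rho_i=\lim m_K(t_i)/K$ exist for $i=0,1$, and they satisfy $0<\rho_1<\rho_0<1$ and $\rho_1\le e^{-\lambda t_1}$. Fix $0<\delta\le\delta_0/2$ with $30\delta<\min(\rho_1,\rho_0-\rho_1)$. Let $\ell=\lfloor\delta K\rfloor$, $I=\seg{-\ell}\ell$ and $I'=\{k:|k|\le\ell/2\}$.

\paragraph{The good event.}
Let $J^+(r)$ be the number of paths whose first visit to $\ell$ occurs in $(0,r]$ by a jump from $\ell+1$. Define $J^-(r)$ in the same way for $-\ell$ and $-\ell-1$. By symmetry, $\bE J^\pm(r)=\frac12(K-1-m_K(r))$. Let $\mathcal G$ be the event that
\begin{enumerate}[(a)]
\item $J^\pm(t_i)\le\frac12(1-\rho_i)K+\delta K$ for $i=0,1$;
\item $|\sigma^k_{t_1}|\le(\rho_1+\delta)K$ for every $k\in\T_K$;
\item for every $k\notin I$, at least $c_\delta K$ paths visit $k$ before time $K^2$ without having visited $I'$.
\end{enumerate}
A path started within distance $\ell/4$ of $k$ is counted in (c) with probability bounded away from zero. For $c_\delta$ small enough, (N2) and a union bound thus give $\bP(\mathcal G^c)\le e^{-c_{L,\delta_0}K}$. Item iii) follows from (b). From now on we work on $\mathcal G$.

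No site $k\notin I$ is a trap at time $K^2$. Otherwise, each path counted in (c) would either start from an unoccupied site or carry a particle that dies outside $I'$. By \eqref{eq:shape} there are only $o(K)$ such paths.

\paragraph{Height function.}
Since $\xi$ is critical, we can define $h_r:\T_K\to\Z$ as follows. Set $h_0(\ell)=0$ and $h_0(k)-h_0(k-1)=\xi_k$, and let $h_0(k)-h_r(k)$ be the net number of particle jumps from $k$ to $k+1$ up to time $r$. Then $h_r(k)-h_r(k-1)=\xi_k(r)$. When $h(k)$ decreases, it takes the value $h(k-1)$, and when it increases, it takes the value $h(k+1)$. By \eqref{eq:shape}, $Q:=h_0(-\ell-1)\ge(1-3\delta)K$ for $K$ large.

If some site $w\in I$ is a trap throughout $[0,r)$, then
\begin{equation}\label{eq:current}
h_r(-\ell-1)\ge Q-J^-(r)\qquad\text{and}\qquad h_r(\ell)\le J^+(r).
\end{equation}
Indeed, no particle has passed through $w$. The net number of jumps of a given particle from $\ell+1$ to $\ell$ is therefore at most $1$, and it can equal $1$ only if its path is counted in $J^+(r)$. The other bound is symmetric.

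\paragraph{Barriers.}
Call $j\in\seg1Q$ a \emph{clean level} if there is no $k\in I$ with $h_0(k-1)=j-1$ and $h_0(k)=j$. At most $2\ell+1$ levels are not clean. Upward steps of $h_0$ have size $1$, so for a clean level $j$ there is a unique site $w_j\in I$ such that, at time $r=0$,
\begin{equation}\label{eq:barrier}
h_r\ge j\ \text{ on }\seg{-\ell-1}{w_j-1}\qquad\text{and}\qquad h_r<j\ \text{ on }\seg{w_j}\ell.
\end{equation}
As long as \eqref{eq:barrier} holds, $w_j$ is a trap. By the update rule for $h$, the first violation of \eqref{eq:barrier} can only occur at $-\ell-1$ or at $\ell$. Apply \eqref{eq:current} at the time of this violation, together with (a). We obtain that for every clean level $j$ and $i=0,1$,
\begin{equation}\label{eq:alive}
|j-K/2|<(\rho_i/2-4\delta)K\quad\Longrightarrow\quad w_j\text{ is a trap at time }t_i.
\end{equation}
Every subinterval of $[1,Q]$ of length $3\delta K$ contains a clean level. We can thus choose clean levels $j_0,j_+,j_-$, depending only on $\xi$, with
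\[
|j_0-K/2|\le2\delta K,\qquad(\rho_1/2+6\delta)K\le\pm(j_\pm-K/2)\le(\rho_1/2+9\delta)K.
\]
Let $z=w_{j_0}$, and let $y$ be whichever of $w_{j_+},w_{j_-}$ is farther from $z$. Then $d\le2\ell\le\delta_0K$, and i) follows from \eqref{eq:alive}.

\paragraph{Proof of ii).}
Since $z$ is a trap at time $t_1$, we have $A_{t_1}\subset\sigma^z_{t_1}$. By (b), $\max h_{t_1}-\min h_{t_1}\le|A_{t_1}|\le(\rho_1+\delta)K$. By \eqref{eq:current} and (a),
\[
\min h_{t_1}\le K/2-(\rho_1/2-\delta)K\qquad\text{and}\qquad\max h_{t_1}\ge K/2+(\rho_1/2-4\delta)K.
\]
It follows that $j_-<h_{t_1}<j_+$ everywhere. Let $k$ be a trap at time $t_1$. We know that $k\in I$. No particle has ever jumped out of $k$, so $h_0(k)\le h_{t_1}(k)<j_+$ and $h_0(k-1)\ge h_{t_1}(k-1)>j_-$. By \eqref{eq:barrier} at time $0$, this means that $w_{j_+}\le k\le w_{j_-}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:worst}]
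Suppose that the statement fails. There is then a sequence $(K,\xi,t)$ as in Corollary \ref{cor:shape}, in which $\xi$ is never a translate of $\xi^\star$, and we may assume \eqref{eq:shape}. Let $L$ be a large constant, to be chosen in terms of $M$ only. Take $\delta_0$ so small that $(\lambda_{K-d}-\lambda)LK^2\le1$ for all $d\le\delta_0K$ and all large $K$. Let $t_0,t_1,y,z,d$ and $\mathcal G$ be given by Lemma \ref{lem:locate}, and write $m=m_K(t)$ and $r=t-t_1\ge K^2$.

Set $\sigma=\sigma^z_{t_1}$. Let $\sigma'\subset\sigma$ be the set of positions at time $t_1$ of the paths that start in $A$, avoid $z$ during $[0,t_1]$ and, if $d\ge1$, avoid $y$ during $[0,t_0]$. On $\mathcal G$, item i) gives $A_{t_1}\subset\sigma'$, and item iii) gives $|\sigma|e^{-\lambda r}\le4m$. By \eqref{A1} and \eqref{eq:poisson}, on $\mathcal G$ and for $K$ large,
\[
1-G_r(\sigma,z)\ge e^{-CM}-\kappa(r)\ge q:=\tfrac12e^{-CM}.
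\]
Apply Lemma \ref{lem:switch} with item ii), and then \eqref{eq:gain}. On $\mathcal G$ we get
\[
p_{\xi(t_1)}(r)\le G_r(\sigma',z)+C_1\frac dKm\le G_r(\sigma,z)-q\,U_r(\sigma\setminus\sigma',z)+C_1\frac dKm,
\]
where $C_1$ is universal. On $\mathcal G^c$, both $p_{\xi(t_1)}(r)$ and $U_r(\sigma\setminus\sigma',z)$ are at most $m_K(r)\le C_Lm$. Finally, $\bE\,G_r(\sigma,z)=p_K^\star(t)$ by the Markov property. Taking expectations,
\begin{equation}\label{eq:final}
p_\xi(t)\le p_K^\star(t)-q\Delta+C_1\frac dKm+C_Le^{-c_{L,\delta_0}K}m,\qquad\text{where }\Delta:=\bE\,U_r(\sigma\setminus\sigma',z).
\end{equation}
The quantity $\Delta$ is the expected number of paths that avoid $z$ up to time $t$, and that either start outside $A$ or, if $d\ge1$, visit $y$ by time $t_0$.

If $d=0$, then $\Delta\ge2m/K^2$ by \eqref{eq:missing}. If $d\ge1$, consider the paths started inside the longer arc between $y$ and $z$, which has $K-d$ edges. By symmetry of the killed walk, the expected number of them that first leave this arc through $y$ during $[v,v+dv]$ is $u_v^{K-d}(1)\,dv$. By the strong Markov property and \eqref{A1},
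\[
\Delta\ge\int_0^{t_0}u_v^{K-d}(1)\,u_{t-v}(d)\,dv\ge\frac{4d}{K^2}e^{-\lambda t}\int_0^{t_0}e^{-(\lambda_{K-d}-\lambda)v}dv\ge\frac4eLde^{-\lambda t}\ge L\frac dKm.
\]
Choose $L\ge1$ with $qL\ge2C_1$. In both cases \eqref{eq:final} yields $p_\xi(t)<p_K^\star(t)$ for $K$ large, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:profile}]
At $t=t_K^\star+vK^2$, we have $m_K(t)\to\frac8{\pi^2}e^{-\pi^2v}$ by \eqref{A4}, and $\kappa(t)\to0$. By \eqref{eq:poisson}, $p_K^\star(t)$ converges to the announced limit, which is less than $1$. Theorem \ref{thm:worst} then gives $p_K(t)=p_K^\star(t)$ for $K$ large.
\end{proof}

\section{Proof of Theorem \ref{thm:mix}}\label{sec:mix}

The mixing time of the SSEP on $\T_K$ with $s$ particles satisfies, uniformly in $s$,
\begin{equation}\label{eq:lacoin}
\tau^\SSEP_{K,s}(\eps)=\frac{K^2}{8\pi^2}\log\big(1+\min(s,K-s)\big)+\mathcal O_\eps(K^2).
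\end{equation}
This is \cite[Theorem 1.1]{Lacoin} along sequences where $\min(s,K-s)\to\infty$, and it follows from \cite[Proposition 3.1]{EM} along sequences where this minimum is bounded. As observed in \cite{EM}, the Markov property gives
\begin{equation}\label{eq:sandwich}
\max\big(\theta_{K,s}(\eps),\tau^\SSEP_{K,s}(\eps)\big)\le\tau_{K,s}(\eps)\le\theta_{K,s}(\eps/2)+\tau_{K,s}^\SSEP(\eps/2).
\end{equation}

\subsection{Upper bounds}

By \eqref{eq:mean}, at time $\lambda^{-1}\log\frac{2K}{\eps(s+1)}$ we have $|\xi^-|\le s$ with probability at least $1-\eps/2$. On this event at most $2s$ particles are alive. If the process is still transient after a further time $bK^2$, then at least $s+1$ of their paths have failed to cover the ring in that time. By \eqref{A1} applied on $\T_{2K}$, a given path fails to do so with probability at most $Ce^{-b}$. By Markov's inequality, the event has conditional probability at most $2Ce^{-b}$, which is less than $\eps/2$ for $b$ large. This proves the upper bound in \eqref{eq:thetas}. The upper bound in \eqref{eq:taus} follows from \eqref{eq:lacoin} and \eqref{eq:sandwich}.

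\subsection{Lower bounds}\label{sec:lower}

Let $a\ge8$ be a large constant depending on $\eps$, and set $T=\lambda^{-1}\log\frac K{a(s+1)}$. If $T<K^2$, then $\log\frac K{s+1}=\mathcal O_\eps(1)$, and both lower bounds follow from \eqref{eq:lacoin} and \eqref{eq:sandwich}. Assume that $T\ge K^2$, which implies $s\le K/2$.

We start the process with a trap of depth $K-1-s$ at $0$ and a particle on every other site. Then $\xi_0^-(t)=(|\sigma^0_t|-s)^+$ and $|A_t|\le s+|\sigma^0_t|$. Since $m_K(T)\ge a(s+1)/2$, (N2) and Chebyshev's inequality show that the event
\[
\mathcal H=\{\xi_0^-(r)\ge s+1\text{ for all }r\le T\}
\]
has probability at least $1-8/a$. For $a$ large we get $\theta_{K,s}(\eps)\ge T$, which completes the proof of \eqref{eq:thetas}.

For the mixing time we adapt Wilson's method \cite{Wilson}, as used in \cite{Lacoin}. Set
\[
\Phi(\xi)=\sum_k\xi_ke^{2i\pi k/K},\qquad X_t=-\operatorname{Re}\Phi(\xi(t)),\qquad\gamma=2\Big(1-\cos\frac{2\pi}K\Big).
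\]
The generator maps $\sum_k\xi_kf(k)$ to $\sum_k\xi_k^+(f(k+1)+f(k-1)-2f(k))$. The drift of $X$ is thus $-\gamma X+\gamma\xi_0^-$: the trap feeds the slowest Fourier mode until it is filled. Therefore
\[
X_t=e^{-\gamma t}X_0+\gamma\int_0^te^{-\gamma(t-r)}\xi_0^-(r)\,dr+\mathcal M_t,
\]
where $X_0=K-s\ge0$ and $e^{\gamma t}\mathcal M_t$ is a centred martingale. Each jump changes $X$ by at most $2\pi/K$, and $\gamma\ge\lambda$. Hence, for $t\ge T$,
\[
\bE\mathcal M_t^2\le\frac C{K^2}\int_0^te^{-2\gamma(t-r)}\big(s+Ke^{-\lambda r}\big)dr\le Ca(s+1).
\]
Let $b$ be another large constant. If $s+1<b^2$, the lower bound in \eqref{eq:taus} follows from $\tau_{K,s}(\eps)\ge\theta_{K,s}(\eps)\ge T$. Otherwise, take $t=T+\frac1{2\gamma}\log\frac{s+1}{b^2}$. On $\mathcal H$,
\[
X_t-\mathcal M_t\ge(s+1)e^{-\gamma(t-T)}(1-e^{-\gamma T})\ge\frac b2\sqrt{s+1}.
\]
Under $\pi_{K,s}$, the mean of $|\Phi|^2$ is $s(K-s)/(K-1)\le s$. Chebyshev's inequality now gives
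\begin{equation}\label{eq:wilson}
\bP\Big(|\Phi(\xi(t))|\ge\frac b4\sqrt{s+1}\Big)-\pi_{K,s}\Big(|\Phi|\ge\frac b4\sqrt{s+1}\Big)\ge1-\frac8a-\frac{Ca}{b^2}.
\end{equation}
The right-hand side exceeds $\eps$ if we choose first $a$ and then $b$ large enough. Thus $\tau_{K,s}(\eps)\ge t$. Since $\frac1{2\gamma}=\frac{K^2}{8\pi^2}+\mathcal O(1)$, this proves \eqref{eq:taus}.\qed

\section{Proof of Theorems \ref{thm:fep} and \ref{thm:fepmix}}\label{sec:prooffep}

Consider a FEP with $K$ particles at successive positions $X_1(t),\dots,X_K(t)$. By \cite[Theorem 2.3]{EM}, $\xi_k(t)=2+X_k(t)-X_{k+1}(t)$ is a SWT on $\T_K$ with excess $2K-N$, and it is transient exactly when the FEP is. A block of $K$ consecutive particles is mapped to a configuration with $K-1$ particles and one trap of depth $N-K-1$.

\begin{proof}[Proof of Theorem \ref{thm:fep}]
Let $K=\lfloor N/2\rfloor$. The image of $\eta^\star$ has one trap, of depth at least $K-1$, so $p_{\eta^\star}=p_K^\star$. Combining the above mapping with the zero-range mapping, it is shown in \cite[Section 5.3]{EM} that
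\[
p_N^\FEP(t)\le\max_{K'\le K}p_{K'}(t).
\]
It remains to check that $p_{K'}(t)\le p_K^\star(t)$ for all $K'\le K$ when $p^\star_K(t)\le\eps_0$.

In the labelled construction on $\Z$, $p_K^\star(t)$ is the probability that some path stays in $\seg1{K-1}$ during $[0,t]$. It is therefore non-decreasing in $K$. For $K'\ge K_0$, Theorem \ref{thm:worst} then gives $p_{K'}(t)=p^\star_{K'}(t)\le p_K^\star(t)$. For $K'<K_0$, we have $p_{K'}(t)\le K_0e^{-\lambda_{K_0}t}$ by Theorem \ref{thm:mean}, whereas $p_K^\star(t)\ge u_t(\lfloor K/2\rfloor)\ge\frac12e^{-\lambda_Kt}$. Since $t\ge K^2$ for $N$ large, the first bound is eventually the smaller one. The expansion of $\theta_N^\FEP(\eps)$ follows from Corollary \ref{cor:profile}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fepmix}]
Let $s=2K-N$, so that $K-s=N-K$. We use two results of Massouli\'e. First, under our assumption on $K$, the mixing time of the FEP restricted to its ergodic component is $\frac{K^2}{8\pi^2}\log\min(s,K-s)+\mathcal O_\eps(K^2)$ \cite[Propositions 3.3 and 3.5]{M}. Second, if $\eta$ has the invariant law and the particle labelled $1$ is chosen uniformly, then the associated $\xi$ has law $\pi_{K,s}$ \cite[Proposition 4.1]{M}.

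The upper bound follows from the first result, \eqref{eq:thetas} and the Markov property. For the lower bound, take $T$ as in Section \ref{sec:lower}. If $T<K^2$, the first result is enough. Otherwise, start from a block of $K$ particles, whose image is the configuration used in that section. The quantity $|\Phi(\xi)|$ is invariant under rotations of $\xi$, so it is a function of the unlabelled configuration $\eta$. Since $s\to\infty$, we may apply \eqref{eq:wilson}. By the second result, it bounds from below the distance of the FEP to equilibrium at the same time $t$.
\end{proof}

\appendix

\section{Estimates on random walks}\label{app}

Diagonalising the Dirichlet Laplacian on $\seg0K$ gives, with $\lambda^{(l)}=4\sin^2\frac{\pi l}{2K}$ and sums over odd $l\in\seg1{K-1}$,
\[
u_t(k)=\frac2K\sum_l\cot\frac{\pi l}{2K}\,\sin\frac{\pi l|k|}K\,e^{-\lambda^{(l)}t},\qquad m_K(t)=\frac2K\sum_l\cot^2\frac{\pi l}{2K}\,e^{-\lambda^{(l)}t}.
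\]
Here $\lambda^{(1)}=\lambda$, $\lambda^{(l)}-\lambda\ge2l^2/K^2$ for $l\ge3$, and $\frac2K\cot\frac{\pi l}{2K}\le\frac4{\pi l}$. We deduce that
\begin{align}
\frac{2|k|}Ke^{-\lambda t}\le\sin\frac{\pi|k|}K\,e^{-\lambda t}\le u_t(k)&\le Ce^{-\lambda t}&&\text{for }t\ge0,\label{A1}\\
u_t(k)&\le C\frac{|k|}Ke^{-\lambda t}&&\text{for }t\ge K^2,\label{A2}\\
\frac K2e^{-\lambda t}\le m_K(t)&\le Ke^{-\lambda t}&&\text{for }t\ge0.\label{A3}
\end{align}
The lower bound in \eqref{A1} is the maximum principle, and its upper bound is trivial for $t\le K^2$. For \eqref{A3}, use $m_K(0)=K-1$ and $\cot\frac\pi{2K}\ge\frac K2$. If $K\to\infty$ and $t/K^2\to\infty$, the term $l=1$ dominates, so that
\begin{equation}\label{A4}
\max_k\Big|e^{\lambda t}u_t(k)-\frac4\pi\sin\frac{\pi|k|}K\Big|\to0\qquad\text{and}\qquad m_K(t)\sim\frac8{\pi^2}Ke^{-\lambda t}.
\end{equation}
For fixed $v>0$, dominated convergence gives
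\begin{equation}\label{A6}
\frac{m_K(vK^2)}K\longrightarrow\frac8{\pi^2}\sum_{l\text{ odd}}\frac{e^{-\pi^2l^2v}}{l^2}\le e^{-\pi^2v}.
\end{equation}
Finally, for a random walk on $\T_K$ with any starting point,
\begin{equation}\label{A5}
\bP\big(\text{the walk visits }k\text{ but not }k+1\text{ during }[0,K^2]\big)\le\frac CK.
\end{equation}
Indeed, this event forces the maximum of the lifted walk $Y$ over $[0,K^2]$ to take one prescribed value $j$. By the reflection principle, this has probability $\bP(Y(K^2)\in\{j,j+1\})\le C/K$.

\end{document}
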